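# Stokes' drift of overdamped linear defects: no sharp threshold at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infinitely long elastic string dragged by a travelling wave has been predicted to undergo a critical transition at a finite wave speed, even in the presence of thermal noise. We prove that in the overdamped limit this transition does not occur. At any positive temperature, and for any smooth wave form, the drift velocity of the infinite string exists, is smaller than the wave speed, and is a locally Lipschitz function of it. Equivalently, a string on a tilted periodic substrate has a bounded differential mobility. The proof is nonperturbative and needs no knowledge of the stationary state.

PACS numbers: 05.60.-k, 05.40.-a, 66.30.Lw

## I. Introduction

A noiseless overdamped particle rides a travelling wave until the viscous force exceeds the largest force that the wave can exert. Beyond that point it slips, with a velocity that grows like a square root. Thermal noise rounds this singularity [1].

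Marchesoni and Borromeo [2] argued that a long string behaves differently. They reduced its center of mass to a Brownian particle whose effective temperature vanishes as the length $L$ diverges. They concluded that the threshold of the infinite string is critically sharp at finite temperature.

Other studies of the driven sine-Gordon string suggest a crossover instead. Its nonlinear response was computed approximately in Ref. [3], and by nucleation theory in Ref. [4]. The closest work is by Kolton and Jagla [5], who used scaling arguments and simulations to describe the thermal rounding at the zero-temperature threshold. To our knowledge, no existing argument excludes a singularity in the limit $L\to\infty$ at fixed temperature. The difficulty is that the stationary state is unknown, and elementary bounds on the response diverge with $L$.

Here we settle the question for overdamped strings. We show that:

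(i) the slip velocity has an infinite-length limit, which is positive for every positive force;

(ii) this limit is locally Lipschitz in the force, which excludes a jump and any power-law onset with exponent below one;

(iii) the corresponding bound for finite strings is uniform in $L$, up to a term of order $1/L$.

Several ingredients are borrowed. Time reversal and current velocities come from Refs. [6–8], and forward–backward martingale identities from Ref. [9]. The weight in Sec. II C is inspired by Stein's method [10], and the planar argument in Sec. II E by zero-number theory [11]. Summing local costs along a path with lattice animals [12] is the method by which Can, Nakajima and Nguyen [13] proved Lipschitz continuity in first-passage percolation; see also Ref. [14]. There, a geodesic carries unit mass. Here the mass of the response is the unknown, and we control it with a positive current velocity.

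In Sec. II we prove (i)–(iii) for a tilted substrate. In Sec. III we translate them to Stokes' drift. Section IV states the conclusions and their limits.

## II. Absence of depinning thresholds

On a ring of integer length $L$, consider

$$\phi_s=\phi_{xx}-V'(\phi)+F+\zeta,\qquad \langle\zeta(s,x)\zeta(s',x')\rangle=2T\delta(s-s')\delta(x-x'). \tag{1}$$

Here $s$ is time, $T>0$, and $V$ is smooth and $2\pi$-periodic. We normalize $-V_0\le V\le0$ and put $\Lambda=\max|V''|$. Let $J_L(F)=\lim_{s\to\infty}\langle\phi(s,0)\rangle/s$.

**Theorem.** *The limit $J=\lim_{L\to\infty}J_L$ exists and equals the mean velocity of an initially flat string on the whole line. It is positive for $F>0$. Given $0<F_-<F_+$, there is a constant $C$ such that, for all large $L$ and $F_-\le F\le F'\le F_+$,*

$$0\le J_L(F')-J_L(F)\le C\,(F'-F+L^{-1}). \tag{2}$$

*In particular, $0\le J(F')-J(F)\le C(F'-F)$.*

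Constants $C,c$ depend only on $V,T,F_\pm$, and osc means supremum minus infimum. We write $\phi=z+r$, where $z_s=z_{xx}+\zeta$ and $z(0)=0$. Thus $r$ solves a heat equation with a bounded source. We use three standard facts.

*(a) No passing* [15]. Solutions with the same noise are monotone in the initial data and in the forcing. By periodicity, two solutions of the same equation that differ by at most $M$ at one time differ by at most $M+2\pi$ afterwards.

*(b) Detailed balance* [16]. At $F=0$, Eq. (1) modulo $2\pi$ is reversible. Its Gibbs measure is the Brownian loop measure weighted by $\exp(-\int V/T)$.

*(c) Gaussian calculus* [17,18]. Besides Girsanov's theorem, we use the Clark–Ocone formula $A=\langle A\rangle+\iint\langle\delta A/\delta\zeta\,|\,\text{past}\rangle\zeta$. Also, a functional that is $\lambda$-Lipschitz under $L^2$ shifts of $\zeta$ exceeds its mean by $y$ with probability at most $e^{-y^2/4T\lambda^2}$.

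### A. Infinite-length limit

Start from $\phi=0$. By (a), $\langle\max\phi(s)\rangle+2\pi$ is subadditive and $\langle\min\phi(s)\rangle-2\pi$ is superadditive. Their difference is $O(L^2)$, because nonconstant heat modes relax in a time $L^2$. Hence $J_L$ exists, is nondecreasing in $F$, and satisfies

$$\langle\min\phi(s)\rangle-2\pi\le sJ_L\le\langle\max\phi(s)\rangle+2\pi. \tag{3}$$

For any initial state with mean oscillation $O(L^2)$, the mean displacement is therefore $sJ_L+O(L^2)$.

Resampling the noise in one unit time interval changes $\phi$ by at most $C_pL^{1/p}$ in $p$-th mean, and by (a) this bound persists. Burkholder's inequality gives $\|\phi(s,x)-\langle\phi(s,x)\rangle\|_p\le C_pL^{1/p}\sqrt s$. We have $|r_x|\le C\sqrt s$, and the oscillation of $z$ on unit intervals has bounded moments. So the supremum over $x$ costs only another factor $L^{1/p}$. Taking $p=48$ in Eq. (3) gives

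$$|J_L-\langle\phi(s,0)\rangle/s|\le Cs^{-1/3}\qquad(s^2\le L\le s^4).$$

Now couple the ring to a longer ring, or to the line, by using the same noise on $|x|<L/2$. The two fields $z$ differ in mean absolute value by at most $Ce^{Cs-L/2}\cosh x$. By Gronwall's inequality, the two fields $\phi$ obey a bound of the same form.

Taking $s=\sqrt L$ gives $|J_L-J_{L'}|\le CL^{-1/6}$ for $L\le L'\le L^2$. Thus $J_L=J+O(L^{-1/6})$, and $J$ is also the velocity on the line.

### B. Time reversal

From now on $t=L^3$. Start from the zero-force Gibbs measure, with spatial mean in $[0,2\pi)$. Apply the force $F(s)=F_0$ for $0<s\le t$ and $F(s)=F_1$ for $t<s\le3t$, where $F_-\le F_0\le F_1\le F_+$.

Let $G\ge0$ be the Green function of $\partial_s-\partial_x^2+V''(\phi)$. Then

$$\partial_{F_1}\langle\phi(2t,0)\rangle=\int_t^{2t}\!ds\int dy\,\langle G(2t,0;s,y)\rangle . \tag{4}$$

Our goal is to bound this by $Ct$. Define

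$$U(s,y)=F_0\!\int\! G(s,y;0,x)\,dx+(F_1-F_0)\,1_{s>t}\!\int\! G(s,y;t,x)\,dx,$$

$$j(s,y)=\langle U(s,y)\,|\,\text{path after time }s\rangle\ge0 .$$

Paths are taken modulo a global shift by $2\pi$. We claim that

$$\phi_s=j+\tfrac12(\zeta-\tilde\zeta), \tag{5}$$

where $\tilde\zeta$ is a white noise of the same strength as $\zeta$, for the backward filtration. In particular, its restriction to times before $s$ is independent of the path after $s$.

Indeed, relative to the stationary zero-force process, our path law has the density

$$\exp\Big\{\frac1{2T}\iint F(s)\,[\phi_s+V'(\phi)]-\frac L{4T}\int F(s)^2ds\Big\}.$$

Reversing time changes the sign of $\phi_s$. By (b), the reversed path $\hat\phi$ therefore has the law generated by the protocol $F(3t-s)$, multiplied by $e^{-\mathcal W/T}$. With $Z(s)=\int\hat\phi(s,x)dx$,

$$\mathcal W=F_0Z(3t)+(F_1-F_0)Z(2t)-F_1Z(0).$$

The Green function along the reversed path is the transpose of $G$. So the derivative of $\mathcal W$ with respect to the noise at $(3t-s,y)$ is $U(s,y)$, which is bounded at fixed $t$.

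By Clark–Ocone and Girsanov, the factor $e^{-\mathcal W/T}$ gives this noise the drift $-2j$. The noise of the reversed path is $\zeta-2\phi_s$, so $\zeta-2\phi_s=-2j+\tilde\zeta$. This proves Eq. (5).

Averaging Eqs. (1) and (5) and using translation invariance gives

$$\langle U(2t,0)\rangle=F_1-\langle V'(\phi(2t,0))\rangle\le C. \tag{6}$$

Thus the response *weighted by $U$* is bounded, since $\int G(2t,0;s,y)U(s,y)dy=U(2t,0)$ for $t<s<2t$. The rest of the proof removes this weight.

### C. Local mobility

For every $m>0$ there are $c_m\in(0,1]$ and a smooth, even, compactly supported probability density $a(x)$ with the following property. If $K=\omega*a$, with $\omega(s,x)\ge0$ a deterministic test function, then

$$\iint K\,[\phi_s-c_m(F(s)+\phi_{xx}-m)]\ge\iint H\zeta+\iint\tilde H\tilde\zeta . \tag{7}$$

Here $H$ is forward adapted, $\tilde H$ is backward adapted, and $|H|,|\tilde H|\le K$.

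To prove this, take $a$ to be a fixed bump rescaled to $[-R,R]$, so that $I=\int a'^2\propto R^{-3}$. Put $c_m=e^{-2RV_0/T}$, and choose $R$ so large that $e^{-m^2/4TI}\le c_m$. Define

$$\xi=F(s)+\int a''\phi\,dx,\qquad \beta(\xi)=\max\{0,\min(\xi,m-\xi)\},$$

$$k=\exp\Big\{\frac1T\int_{-R}^RV(\phi)\,dx-\frac1{TI}\int_\xi^\infty\beta\Big\}\le1 .$$

The process $B=\int a\phi\,dx$ has drift $b=\xi-\int aV'(\phi)dx$. Let $\partial_a$ denote the derivative with respect to $\phi$ in the direction $a$. The potential terms cancel in

$$kb+T\partial_ak=k\,[\xi-\beta(\xi)]\ge c_m(\xi-m). \tag{8}$$

The inequality holds because $k\ge c_m$ for $\xi\ge m$, the bracket is nonnegative for $0\le\xi\le m$, and $k\le c_m$ for $\xi\le0$.

The covariation of $k$ and $B$ is $2T\int\partial_ak\,ds$. Indeed, over a step $\Delta s$, Gaussian integration by parts shows that $\Delta k$ times the martingale increment of $B$ has conditional mean $2T(\partial_ak+o(1))\Delta s$. Its second moment is $o(\Delta s)$, because $k$ is bounded and continuous.

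By Eq. (5), the backward drift of $B$ is $b-2\int aj$. The forward and backward Itô integrals of $k$ against $B$ differ by the covariation. Hence, when integrated in time,

$$k\int aj\,dx=kb+T\partial_ak+\tfrac12k\int a\zeta\,dx+\tfrac12k\int a\tilde\zeta\,dx .$$

The left side is at most $\int aj\,dx$, since $j\ge0$. Translate this identity in space, integrate it against $\omega$, and use Eqs. (5) and (8). This gives Eq. (7), with $H,\tilde H=\frac12[(\omega k)*a\pm K]$.

Averaging Eq. (7) at constant force yields $J(F)\ge c_m(F-m)$ for every $m$. Hence $J(F)>0$.

Inequality (7) still allows the string to stall on a concave arc with $\phi_{xx}\approx-F$. We next show that wide arcs of this kind are very rare.

### D. Coarse graining

Apply Eq. (7) first with $m_1=F_-/4$, obtaining $c_1,a_1$. Set $\sigma=c_1F_-/20$. Apply it again with $m_2=\sigma$, obtaining $c_2,a_2$. Assume henceforth that $F_1-F_0\le\sigma$.

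Let $E$ run over the powers of two between a large constant $E_1$ and $E_0\in[L^{2.1},2L^{2.1})$. Set

$$\rho=E^{0.39},\quad\eta=E^{-0.04},\quad P=\rho/\eta^2=E^{0.47},\quad\tau=E^{1.03},\quad\delta=E^{-0.01}.$$

Let $K=\omega*a_1*a_2$, where $\omega$ is a fixed smooth probability density, even in $x$ and rescaled to $|s|\le\rho^2$, $|x|\le\rho/2$. Write $\Phi=K*\phi$ and $\bar F=K*F(s)$.

We work on the event

$$\mathcal G_0=\{\mathrm{osc}_x\phi(0)\le L^2,\ \ \mathrm{osc}_x\phi(s)\le E_0\text{ for all }s\le3t\}.$$

Its complement has probability smaller than any power of $1/t$. This follows from the Gaussian tails of $z$, and from the bound $e^{CL}$ on the Gibbs density relative to the Brownian loop.

*(a) Regular sites.* A site is an integer point with time in $[t/2,5t/2]$. Its cylinder $Q$ has half-widths $4\rho^2$ in time and $4\rho$ in space. Define the seminorm

$$X=\inf_A\Big\{\rho^{-2}\sup_Q|z-A|+\mathrm{av}\,|(z-A)(s,x+d)-(z-A)(s,x)|\Big\}.$$

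Here $A=A(x)$ is affine, and the average is over $|d|\le1/\rho$ and the concentric cylinder of half the size. The site is *regular* if $X\le\eta$ and

$$\Phi_s\ge c_i(\bar F+\Phi_{xx}-m_i)-\eta\qquad(i=1,2) \tag{9}$$

at that site. For any $n$ sites with disjoint cylinders,

$$\Pr(\text{all }n\text{ are irregular})\le\exp(-cn\eta^2\rho^3)=\exp(-cnE^{1.09}). \tag{10}$$

To see this, consider each type of failure. For Eq. (9), sum Eq. (7) over the failing sites. The two martingales have quadratic variation at most $Cn\rho^{-3}$, so the exponential martingale inequality applies.

For $X$, the Hölder estimates for $z$ give $\langle X\rangle\le C\rho^{-1/2}\ll\eta$. Let $z^h$ be the change of $z$ under a shift $h$ of the noise. The parabolic Sobolev and Poincaré inequalities give

$$X(z^h)\le C\rho^{-3/2}\big(\|z^h_s\|_{L^2(Q)}+\|z^h_{xx}\|_{L^2(Q)}\big).$$

Globally, $\|z^h_s\|_2^2+\|z^h_{xx}\|_2^2\le\|h\|_2^2$. So $\sum X$ is $C\sqrt n\,\rho^{-3/2}$-Lipschitz, and Gaussian concentration applies.

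Finally, at least $n/3$ of the sites share a type of failure. The factor $2^n$ for choosing them is absorbed when $E_1$ is large.

*(b) Smoothness.* Split $r$ smoothly according to the age of its source, into a piece $r_0$ of age $O(\rho^2)$ and pieces $r_\lambda$ of age comparable to $\lambda^2$, with $\lambda=2\rho,4\rho,\dots$. Heat kernel estimates give

$$|r_0|\le C\rho^2,\qquad|\partial_xr_0|\le C\rho,\qquad|\partial_s^i\partial_x^lr_\lambda|\le C\lambda^{2-2i-l}. \tag{11}$$

On $\mathcal G_0$, the contribution of the initial data at these times is constant up to $O(e^{-cL})$, with its derivatives.

Consider a region of diameter $O(E^2)$ in which all sites are regular. There $K*\zeta=O(\eta)$ and $|\Phi_s-\Phi_{xx}|\le C$. The fields $\Phi_s$ and $\Phi_{xx}$ vary by $O(1/\rho)$ over unit distances, so Eq. (9) holds everywhere with $C\eta$ in place of $\eta$. In particular,

$$\Phi_s>4\sigma\quad\text{wherever}\quad\Phi_{xx}\ge-F_0/2. \tag{12}$$

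The piece $r_\lambda$ contributes at most $C\min(1,E^2/\lambda)$ to the oscillation of $\Phi_{xx}$. Since $K$ is even in $x$, it contributes at most $\rho^2$ times this to that of $\phi-\Phi$. Hence

$$\mathrm{osc}\,\Phi_{xx}\le C\ln E,\qquad\mathrm{osc}(\phi-\Phi)\le C\rho^2\ln E. \tag{13}$$

*(c) Steep portions.* In the same region,

$$|\Phi_s-\Phi_{xx}-\bar F|\le C\eta\quad\text{wherever}\quad|\Phi_x|\ge P. \tag{14}$$

We must show that $K*V'(\phi)=O(\eta)$ at such a point, taken as the origin. Let $A$ be optimal in $X$. Obtain $\phi^\circ$ from $\phi$ by mollifying $z-A$ over a distance $1/\rho$. By Eq. (11), there is an affine function $q(x)$ such that

$$\iint K|\phi-\phi^\circ|\le C\eta,\qquad\iint K|\phi^\circ_x-q|\le C\rho,\qquad q(0)=\Phi_x+O(\rho).$$

With $P_1=\rho/\eta$, write

$$V'(\phi^\circ)=\frac{P_1^2\,V'(\phi^\circ)}{q^2+P_1^2}+\frac{q}{q^2+P_1^2}\Big[\partial_xV(\phi^\circ)-V'(\phi^\circ)(\phi^\circ_x-q)\Big].$$

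The function $q/(q^2+P_1^2)$ has supremum and total variation $O(1/P_1)$. After an integration by parts, the bracket therefore contributes $O(1/\rho P_1+\rho/P_1)=O(\eta)$.

For the first term, note that $|q(0)|\ge P/2$. Either $|q|\ge P/4$ on the support of $K$, and the term is $O(\eta^2)$, or $|q'|\ge P/4\rho$. In the second case its integral in $x$ is at most $CP_1/|q'|\le C\rho\eta$. This proves Eq. (14).

### E. Flattening of concave arcs

Around a point with time in $[t,2t]$, let $W_E$ be the window of half-widths $4\tau$ in time and $E^2$ in space. Call it *clean* if all sites within distance one of it are regular at scale $E$.

Say that $\mathcal H(\kappa,E)$ holds if, at every time in $W_E$, the function $\phi+\kappa x^2/2$ exceeds each of its chords in $W_E$ by at most $E$. We claim:

*If $W_E$ is clean and $F_0-3\sigma\le\kappa<\kappa'=\kappa+\delta\le F_0-2\sigma$, then $\mathcal H(\kappa,E)$ implies $\mathcal H(\kappa',E/2)$.*

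Center the window at $x=0$, and shift a time of $W_{E/2}$ to $s=0$. Work on the rectangle $[-\tau,0]\times[-D,D]$, with $D=E^2/2$. Fix $x_1<x_2<x_3$ in $[-D/2,D/2]$ and put

$$w=\Phi+\tfrac12\kappa'y^2-\int_0^s(\bar F-\kappa')\,ds'+\text{const},\qquad y=x-x_0 .$$

Choose $x_0$ and the constant so that $w(0,x_1)=w(0,x_3)=0$. Averaging preserves $\mathcal H(\kappa,E)$. So for $x'<x<x''$ at any fixed time,

$$w(x)\le\text{chord}_{x',x''}(x)+E-\tfrac12\delta(x-x')(x''-x). \tag{15}$$

It suffices to prove $w(0,x_2)\le CE^{0.99}$, because Eq. (13) then gives the claim. We may assume $w(0,x_2)>\epsilon$, where $\epsilon$ is a large constant times $E^{0.99}$.

*(a) Lateral sides.* By assumption, $w_{xx}<0$ somewhere. By Eq. (15), $w_{xx}\ge-1$ somewhere. Equation (13) then gives $|w_{xx}|+|w_s|\le C\ln E$ on the rectangle, and in particular $x_3-x_1\ge1$.

Applying Eq. (15) to $x_1,x_3,\pm D$ gives $w(0,\pm D)\ge(D/2)(\delta D/4-E)$. Therefore $w\ge E^2$ on both lateral sides.

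*(b) Low points persist backward in time.* Put $y_0=2P/\kappa'$. Let $\theta_1$ be the even function with $\theta_1(0)=0$ and

$$\theta_1'(y)=-\kappa'y/2\quad(0\le y\le y_0),\qquad\theta_1'(y)=-Pe^{-(y-y_0)/\sqrt\tau}\quad(y>y_0).$$

Set $\tilde w=w+\theta_1(y)+C_1\eta s$. We have $|\tilde w-w|\le C(P\sqrt\tau+\eta\tau)<\epsilon/2$.

Consider an interior spatial minimum of $\tilde w$. If $|y|\le y_0$, then $\Phi_{xx}\ge-\kappa'/2$, and Eq. (12) gives $w_s>0$, since $\bar F-\kappa'\le4\sigma$. If $|y|>y_0$, then $|\Phi_x|=|\kappa'y+\theta_1'|\ge P$ and $w_{xx}\ge-P/\sqrt\tau\ge-\eta$. Equation (14) then gives $w_s\ge-C\eta$. For large $C_1$, we thus have $\tilde w_s>0$ in both cases.

The component of $\{\tilde w<\epsilon/2\}$ that contains $(0,x_1)$ avoids the lateral sides. By what we just showed, its minimum lies on the bottom $s=-\tau$. Hence a curve on which $w<\epsilon$ joins $(0,x_1)$ to the bottom. The same holds for $(0,x_3)$.

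Let $\Omega$ be the component of $\{w>\epsilon\}$ that contains $(0,x_2)$. The two curves separate $\Omega$ from both lateral sides. So every bottom point of $\Omega$ lies between the extreme bottom points $x_\pm$ at which $w\le\epsilon$. By Eq. (15), it has $w\le\epsilon+E$ and lies within $\ell=\sqrt{2E/\delta}$ of $x_-$ or $x_+$.

*(c) Decay of the bump.* With $\nu=\ell^2+s+\tau$, define

$$S_0=\sum_\pm\frac{2E\ell}{\sqrt\nu}e^{-(x-x_\pm)^2/4\nu},\qquad q=\partial_xS_0-\kappa'y .$$

Both functions solve the heat equation, and $|q_x+\kappa'|\le\delta\le\kappa'/2$. Put

$$S=\epsilon+S_0+\theta_2(q)+C_2\eta(s+\tau),\qquad\theta_2(q)=\frac{6P\sqrt\tau}{\kappa'}e^{-|q|/\sqrt\tau}.$$

Then $w\le S$ on the bottom of $\Omega$, and on its boundary inside the rectangle.

Suppose that $w-S$ has a positive maximum over the closure of $\Omega$. This cannot occur at $q=0$, where $S$ has a concave corner. At the maximum, $\Phi_x=q+\theta_2'(q)q_x$. The two terms have the same sign, so

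$$|\Phi_x|\ge|q|+3Pe^{-|q|/\sqrt\tau}\ge P .$$

Equation (14) gives $w_s-w_{xx}\le C\eta$. On the other hand, $S_s-S_{xx}=C_2\eta-\theta_2''q_x^2$, and $\theta_2''q_x^2=O(\eta)$. For large $C_2$ this is impossible at a maximum. Therefore

$$w(0,x_2)\le\epsilon+C\big(E\ell/\sqrt\tau+P\sqrt\tau+\eta\tau\big)\le CE^{0.99},$$

and the claim follows.

On $\mathcal G_0$, the property $\mathcal H(F_0-3\sigma,E_0)$ holds everywhere. Choose $E_1$ so large that $\sum_{E\ge E_1}E^{-0.01}\le\sigma$. By iteration, $\mathcal H(F_0-2\sigma,E)$ holds at every point whose windows are clean at all scales from $E$ to $E_0$.

### F. Slow regions along a path

For a point $(s,y)$, let $K^E$ be the kernel $K$ centered at $(s-3E/2,y)$ and further smoothed in space by a bump of half-width $E$. It involves only times in $(s-2E,s-E)$. Define

$$Y_E(s,y)=\iint K^E(\phi_s-\tfrac12\zeta)=\iint K^E(j-\tfrac12\tilde\zeta). \tag{16}$$

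Under $\mathcal H(F_0-2\sigma,E)$, the function $\Phi+(F_0-2\sigma)x^2/2$ is within $E$ of its convex envelope. So the average of $\Phi_{xx}$ against the bump is at least $-F_0+2\sigma-C/E$. Equation (9) with $i=2$ then gives, on $\mathcal G_0$,

$$Y_E\ge2c_*,\qquad c_*=c_2\sigma/3, \tag{17}$$

whenever the windows are clean at all scales from $E$ to $E_0$.

Let $E_2$ be the first scale with $\exp(E_2^{1.05})>\sqrt t$. By Eq. (10), all sites are regular at all scales $E\ge E_2$, except with probability smaller than any power of $1/t$.

Call a continuous path $\gamma$ on $[t,2t]$ *tame* if $\gamma(2t)=0$ and its oscillations over the unit time intervals sum to at most $Mt$. Fix $M$ so that a Brownian path with generator $\partial_x^2$ fails to be tame with probability at most $e^{-(2\Lambda+1)t}$.

For $E<E_2$, tile space-time with squares of side $b=\lceil\exp(E^{1.05})\rceil$. A tame path and its windows lie in a connected set of $n=\lceil Ct/b\rceil$ squares that contains $(2t,0)$. There are at most $C^n$ such sets. By Eq. (10), the probability that one of them contains $n$ irregular sites with disjoint cylinders is at most

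$$\big(Cb^2e^{-cE^{1.09}}\big)^n\le e^{-n}\le e^{-\sqrt t}.$$

Otherwise, take a maximal disjoint family of irregular cylinders in the set. It has fewer than $n$ members, so the path spends a time at most $Cn\tau$ at points with unclean $W_E$.

Summing over scales and using Eq. (17), we find an event $\mathcal G$, with $\Pr(\mathcal G^c)\le t^{-10}$, on which:

1. $Y_{E_2}\ge2c_*$ at all points with time in $[t,2t]$.
2. For $E_1\le E\le E_2$, every tame path spends a time at most $t\exp(-E^{1.02})$ in $\{Y_E<2c_*\}$.

We need the second property under the weight $U(2t,0)$, which can be exponentially large. Let $\mathcal B$ be the event that it fails even with $2c_*$ replaced by $c_*$. We claim that

$$\langle U(2t,0)\,1_{\mathcal B}\rangle\le t^{-5}. \tag{18}$$

For $s_0\in\{0,t\}$, let $N$ be the mean of $\zeta$ over the ring and over $[s_0,s_0+1]$. It is Gaussian with variance $2T/L$, and independent of the initial state and the remaining noise. The semigroup property gives

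$$\int G(2t,0;s_0,x)\,dx\le e^\Lambda\,\partial_N\phi(2t,0).$$

By no passing, changing $N$ by at most 2 changes $\phi$ by at most $C$ everywhere. It therefore changes $Y_E$ by at most $C/\rho^2<c_*$.

So if $\mathcal B$ occurs for some $N\in[-1,1]$, then $\mathcal G$ fails for every $N\in[-1,1]$. The set of values of the other variables for which this happens has probability at most $2t^{-10}$.

Moreover, $\partial_N\phi(2t,0)\ge0$ has integral at most $C$ over each unit interval of $N$. Integrating against the Gaussian density gives

$$\langle\partial_N\phi(2t,0)\,1_{\mathcal B}\rangle\le C\sqrt L\,(t^{-10}+e^{-cL}),$$

and Eq. (18) follows.

Abbreviate $G=G(2t,0;s,y)$, and let $\iint$ now range over $[t,2t]$ and the ring. The Feynman–Kac formula writes $U(2t,0)$ as a Brownian average of a nonnegative weight bounded by $Ce^{2\Lambda t}$. The integral $\iint GU\,1_{Y_E<c_*}$ is the same average, with an extra factor equal to the time the path spends in $\{Y_E<c_*\}$. Splitting into tame and other paths and using Eqs. (6) and (18), we obtain

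$$\Big\langle\iint GU\,1_{Y_E<c_*}\Big\rangle\le Ct\,\big[\exp(-E^{1.02})+t^{-5}\big]. \tag{19}$$

### G. Differential mobility

Put $\chi_{E_1}=1$, and $\chi_E=1_{Y_{E/2}<c_*}$ for $E>E_1$. Consider the first scale at which $Y_E\ge c_*$, if there is one up to $E_2$. By Eq. (16) and $j\ge0$, at every point $(s,y)$,

$$1\le1_{Y_{E_2}<c_*}+\sum_{E=E_1}^{E_2}\Big[1_{|K^E\cdot\tilde\zeta|>c_*}+\frac2{c_*}\chi_E\,K^E\!\cdot j\Big], \tag{20}$$

where the dot denotes space-time integration. Multiply by $G$, average, and integrate. There are three terms.

*(a) The first term.* Its event depends only on the past of $s$ and has probability at most $t^{-10}$. The Clark–Ocone formula, applied given the initial state, gives $\iint\langle\langle G|\text{past}\rangle^2\rangle\le Ct^2$. By Cauchy–Schwarz, the contribution is at most $Ct(tL\,t^{-10})^{1/2}\le C$.

*(b) The backward noise.* The kernel $G$ depends only on the path after $s$, so it is independent of $K^E\cdot\tilde\zeta$. The latter has variance at most $C/E$. For large $E_1$, these terms add up to at most $\frac12\iint\langle G\rangle$, which we move to the left side.

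*(c) The current velocity.* The product $G\chi_E$ depends only on the path after $s-E$, whereas $K^E$ is supported at earlier times. By the definition of $j$, we may replace $j$ with $U$ inside the average.

We have $U_s\ge U_{xx}-\Lambda U$. The heat kernel is at least $e^{-CE}$ over times between $E$ and $2E$ and distances up to $2E$. Hence

$$K^E\cdot U\le e^{CE}\,U(s,y).$$

Using Eq. (6) for $E=E_1$ and Eq. (19) for the other scales gives

$$\tfrac12\iint\langle G\rangle\le C+Cte^{CE_1}+Ct\sum_{E_1<E\le E_2}e^{CE}\big[e^{-(E/2)^{1.02}}+t^{-5}\big]\le Ct .$$

The last step uses $e^{CE_2}=t^{o(1)}$.

By Eq. (4), $\partial_{F_1}\langle\phi(2t,0)\rangle\le Ct$ for $F_0\le F_1\le F_0+\sigma$. By Sec. II A,

$$\langle\phi(2t,0)\rangle=\langle\phi(t,0)\rangle+tJ_L(F_1)+O(L^2),$$

and the first term on the right does not depend on $F_1$. Integrating over $F_1$ and dividing by $t=L^3$ gives Eq. (2) for forces at most $\sigma$ apart. A bounded number of such steps covers $[F_-,F_+]$, which completes the proof. ∎

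## III. Stokes' drift

In the overdamped limit, the model of Ref. [2] for a string $\psi$ in a wave of speed $v$ reads

$$\alpha\psi_s=c_0^2\psi_{xx}+f(\psi-vs)+\zeta ,$$

with noise strength $2\alpha k_BT$. We allow any smooth $2\pi$-periodic force $f$ with zero mean.

Put $\phi=vs-\psi$, and measure time in units of $\alpha$ and length in units of $c_0$. This gives Eq. (1), with $V'(\phi)=f(-\phi)$, force $F=\alpha v$, and temperature $k_BT/c_0$. The drift velocity of the infinite string is therefore

$$u(v)=v-J(\alpha v)/\alpha . \tag{21}$$

For $f=-f_0^2\sin$, the reduced equation of Ref. [2] becomes noiseless as $L\to\infty$. It then predicts, on top of a creep background, a square-root branch point of $u$ near $v_S=f_0^2e^{-2k_BT/E_K}/\alpha$, where $E_K$ is the kink energy.

The theorem instead gives, for any $T>0$ and on any compact interval of positive wave speeds,

$$u(v)<v,\qquad|u(v')-u(v)|\le C|v'-v| . \tag{22}$$

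Hence there is no such branch point, at $v_S$ or at any other positive speed. By Eq. (2), a long finite string obeys the same bound with $|v'-v|$ replaced by $|v'-v|+L^{-1}$. Making the string longer cannot sharpen the crossover into a threshold.

## IV. Conclusions

For an overdamped linear defect at positive temperature:

(i) The drift has a well-defined infinite-length limit, and the string slips relative to the wave at every positive speed.

(ii) The differential mobility is bounded on compact ranges of positive force. This disproves the overdamped critical transition proposed in Ref. [2], and shows that the rounding observed in Ref. [5] persists at infinite length.

The constant $C$ depends on $T$, so a steep crossover at low temperature is not excluded. We have not proved that $J$ is differentiable everywhere. The proof uses the first-order equation (1), and it does not decide the underdamped threshold or the dispersion exponent discussed in Ref. [2].
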